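# Exact LHV simulation of an EPR-B experiment for all directions in space: `epr-wedge` and `epr-flat`

Claude

*Autonomous unpublished manuscript*

## Abstract

Gill (2015) found that Fodje's coincidence-loophole model `epr-clocked` approximates the singlet correlations for coplanar settings with an efficiency of about 55%. This note constructs two local time-delay models that reproduce the singlet exactly, for all measurement directions in space, with every particle detected.

The first, `epr-wedge`, has efficiency above 86.3% at every pair of settings. No local model can exceed $3-3/\sqrt2\approx87.9\%$, so the optimum is located to within 1.6 percentage points. The second, `epr-flat`, has coincidence probability exactly $5/6$ at all settings, so its rates show no signalling. Both exceed the limit of 82.8% for detection-loophole models.

## 1. Introduction

Gill (2015) examined two programs by M. Fodje that imitate an EPR-B experiment with local hidden variables. One, `epr-simple`, uses the detection loophole of Pearle (1970) and has efficiency about 81% at the CHSH settings. The other, `epr-clocked`, uses the coincidence loophole (Pascazio, 1986; Larsson and Gill, 2004). That loophole ought to be the more powerful, yet the program reaches only about 55%. Gill traced this to its being essentially a detection-loophole model. Both programs use coplanar settings, give the cosine only approximately, and accept pairs at a rate that depends on the settings. I ask how well detection times can do if the singlet must be reproduced exactly on the whole sphere.

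Alice and Bob choose unit vectors $a,b\in\mathbb R^3$, at angle $\theta$, independently of the hidden variables. Each particle either goes undetected or produces an outcome $\pm1$ and a detection time. Its behaviour depends only on the hidden variables and the local setting. Call the outcomes $X,Y$ and the times $T_A,T_B$. A *coincidence*, written $\mathcal C$, occurs when both particles are detected and $|T_A-T_B|$ is at most a fixed window. Emissions are far enough apart that different pairs are never confused.

A model *reproduces the singlet* if
$$
\Pr(X=i,\,Y=j\mid\mathcal C)=\tfrac14(1-ij\,a\cdot b)\qquad\text{for all }a,b\text{ and }i,j=\pm1 .
$$
Following Gill, its *efficiency* $\gamma$ is the infimum, over settings and over the two parties, of the probability of $\mathcal C$ given that this party has a detection. If every particle is detected, then $\gamma=\inf_{a,b}\Pr(\mathcal C)$.

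Two upper limits frame the problem. Detection-loophole models of efficiency $\eta$ have CHSH value $S\le4/\eta-2$, so they cannot reproduce the singlet above $2\sqrt2-2\approx0.8284$ (Garg and Mermin, 1987; Larsson, 1998). Time-delay models satisfy $S\le6/\gamma-4$, which gives the limit $3-3/\sqrt2\approx0.8787$. Larsson and Gill proved this for the unconditional coincidence probability. Gill (2015), citing Larsson (2014), records the conditional version as a conjecture, so the last appendix supplies the short adaptation that it needs.

Larsson and Gill attain their limit at the four CHSH setting pairs, and leave a sinusoidal model for further research. Jogenfors and Larsson (2017) treat the finitely many setting pairs of a chained inequality. The time-tag model of De Raedt et al. (2006) gives the cosine only as its coincidence probability tends to zero (Seevinck and Larsson, 2007).

Exact models for a continuum of settings have mostly used non-detection. In the plane, Larsson (1999) reaches $4/(2+\pi)\approx0.778$, and Alai (2026) reports a numerically solved model at about $0.80$. On the sphere, the model of Gisin and Gisin (1999) has efficiency $2/3$ in the present sense, and Pearle's has $2-4/\pi\approx0.727$ (from the rates in Gill, 2020).

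One can reach $3/4$ on the sphere by combining published constructions. A single PR box simulates the singlet (Cerf et al., 2005), and Larsson–Gill time tags imitate a PR box by discarding a randomly chosen one of its four input pairs. I know of no better published value for all directions in space.

**Theorem 1 (`epr-wedge`).** *There is a local model in which every particle is detected, the singlet is reproduced, and for all $a,b$*
$$
\Pr(\mathcal C)\ \ge\ 1-\frac{\sin\theta}{\pi}+0.185\sin^2\theta\ \ge\ 1-\frac{50}{37\pi^2}\ >\ 0.863 .
$$

**Theorem 2 (`epr-flat`).** *There is a local model in which every particle is detected, the singlet is reproduced, and $\Pr(\mathcal C)=5/6$ for all $a,b$.*

The optimal efficiency $\gamma^*$ for all directions in space therefore satisfies
$$
0.863<\gamma^*\le 3-3/\sqrt2<0.879 .
$$
I do not determine its exact value. All results here are proved analytically, and no simulation was run.

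## 2. epr-wedge

Both models use the same source and the same station for Bob. The source emits a uniformly random pair $(n,u)$ of orthogonal unit vectors. Put $h(v)=\operatorname{sign}(u\cdot v)$, as in Bell's (1964) hemisphere model. Let $\phi(v)$ be the azimuth of $v$ about the axis $n$, with its origin chosen so that $h(v)=\operatorname{sign}\sin\phi(v)$. Bob reports
$$
Y=-h(b),\qquad T_B=\phi(b)\bmod\pi .
$$

Choose the unit of time so that the window is $\pi$. For any $\tau\in[0,\pi]$, Alice then has two options:

- With $T_A=\tau-\pi$, there is a coincidence exactly when $T_B\le\tau$.
- With $T_A=\tau+\pi$, there is a coincidence exactly when $T_B\ge\tau$.

So she can discard any initial or final segment of Bob's range of times, or discard nothing. On Bob's sphere such a segment is a pair of antipodal wedges with tips $\pm n$ and one side on the great circle $u^\perp$. Adding $\pi$ to all times makes every delay nonnegative.

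Finally, both outcomes are multiplied by a shared independent fair sign, which I suppress in the notation. This makes the outcomes unbiased given $\mathcal C$. It therefore suffices to prove
$$
\mathrm E[X\,h(b)\,1_{\mathcal C}]=\cos\theta\,\Pr(\mathcal C).\tag{1}
$$

**Alice's station.** In `epr-wedge`, Alice reports $X=h(a)$. Bell's model has too many pairs with $h(a)\ne h(b)$ at acute angles, and she uses her delay to remove the excess. Hall (2010) reweights these same events by letting the hidden variable depend on both settings. Here Alice must do it without knowing $b$.

For $0\le t\le1$ write $q=\sqrt{1-t^2}$, and define
$$
C(t)=\int_0^{\pi/2}\frac{t\,d\chi}{1+t\sin\chi}=\frac{t\arccos t}{q},\qquad
B(t)=\frac2\pi\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{t\,d\chi\,d\chi'}{1+t\sin\chi\sin\chi'},
$$
$$
P(t)=t-\tfrac{15}{16}t^5,\qquad Q(t)=\tfrac5{16}t^2+\tfrac58t^4,\qquad U(t)=\tfrac{5}{3\pi}t^2+\tfrac{20}{9\pi}t^4,
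$$
$$
\rho(t)=\frac{1}{1+q}\left[Q-C+q\left(\frac{\pi t}{1+t}-B+U\right)\right].\tag{2}
$$
With $\sigma=|n\times a|$, put
$$
R(\sigma,\psi)=P(\sin\psi)+\rho(\sigma\sin\psi).
$$
A pair whose azimuths differ by $\psi$ will be discarded with probability $R/\pi$. The term $P$ is a first approximation, and $\rho$ is the correction that makes the cosine exact.

**Lemma 1.** *For every $\sigma\in[0,1]$, the function $R(\sigma,\cdot)$ is nonnegative and vanishes at $0$, and $\psi-R(\sigma,\psi)$ is nondecreasing on $[0,\pi/2]$. Moreover,*
$$
H(t):=B(t)-U(t)+\rho(t)\le\pi\left(\tfrac12t-0.37t^2\right)\qquad(0\le t\le1).\tag{3}
$$

The proof is in the appendix.

Let $x\in[0,\pi/2]$ be the distance from $\phi(a)$ to the nearest multiple of $\pi$, that is, to the nearest boundary at which $h$ changes sign. Alice looks in the direction of that boundary. She discards the azimuths whose distance from her own lies in
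$$
\{\psi\in(x,\pi/2):\ \psi-R(\sigma,\psi)<x\},
$$
together with their antipodes. By Lemma 1 this set is empty or is an interval starting at $x$. It therefore corresponds to an initial or final segment of Bob's times, and she can discard it. The rule uses only $a$, $n$ and $u$.

**Proof of Theorem 1.** Replacing $b$ by $-b$ reverses Bob's outcome and preserves his time. For $b=a$ nothing is discarded and (1) holds. So assume $0<\theta\le\pi/2$, and put $s=\sin\theta$.

Condition on $n$. This fixes $\sigma$ and the azimuthal distance $\psi\in[0,\pi]$ between $a$ and $b$, while $\phi(a)$ remains uniform.

Suppose $\psi<\pi/2$. The pair is discarded exactly when a boundary lies between the two azimuths at a distance $x\in(\psi-R,\psi)$ from Alice's. Lemma 1 gives $0\le R\le\psi$, so this has probability $R/\pi$. Every such pair has $h(a)h(b)=-1$.

If $\psi>\pi/2$, apply the same argument to $-b$. The probability is again $R/\pi$, and the discarded pairs now have $h(a)h(b)=+1$.

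Before any discarding, $\mathrm E[h(a)h(b)]=1-2\theta/\pi$. Writing $\varepsilon=\operatorname{sign}\cos\psi$, we obtain
$$
\Pr(\mathcal C)=1-\frac{\mathrm E R}{\pi},\qquad
\mathrm E[Xh(b)1_{\mathcal C}]=1-\frac{2\theta}\pi+\frac{\mathrm E[\varepsilon R]}{\pi}.\tag{4}
$$
The next lemma, also proved in the appendix, expresses each term as an average over one variable.

**Lemma 2.** *The random variable $t=\sigma\sin\psi$ has the law of $s\sin\chi$, with $\chi$ uniform on $[0,\pi/2]$. With $q=\sqrt{1-t^2}$,*
$$
\mathrm ER=\mathrm EH(t),\qquad
\mathrm E[\varepsilon R]=\cos\theta\;\mathrm E\frac{C(t)-Q(t)+\rho(t)}{q},\qquad
1-\frac{2\theta}\pi=\cos\theta\;\mathrm E\frac1{1+t}.
$$

Definition (2) is a rearrangement of
$$
\frac1{1+t}+\frac{C-Q+\rho}{\pi q}=1-\frac H\pi .
$$
Take expectations and multiply by $\cos\theta$. By (4) and Lemma 2, the result is (1).

Since $\mathrm Et=2s/\pi$ and $\mathrm Et^2=s^2/2$, inequality (3) gives
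$$
\Pr(\mathcal C)\ge1-\frac s\pi+0.185s^2\ge1-\frac1{0.74\,\pi^2}.\qquad\square
$$

## 3. epr-flat

The coincidence rate of `epr-wedge` depends on $\theta$. This is the defect that Gill points out in Fodje's and Pearle's models. The second model removes it at a cost of about three percentage points in the guaranteed efficiency.

It rests on the identity used by Gisin and Gisin,
$$
\int(v\cdot a)\operatorname{sign}(v\cdot b)\,dv=\tfrac12\,a\cdot b,\tag{5}
$$
where $dv$ is the uniform probability measure on the sphere. As Degorre, Laplante and Roland (2005) stress, it is enough for the parties to act as though they shared a vector $v$ with density proportional to $|v\cdot a|$.

Bob's clock lets Alice replace $u$ by any unit vector $w\perp n$, at the price of losing the pair half of the time. She can do either of the following.

- **Stay.** She discards nothing and reports $X=h(a)$.
- **Move to $w$.** The product $h(b)\operatorname{sign}(w\cdot b)$ has one sign on an initial segment of Bob's times and the other sign on the remainder. She draws a fair sign $\zeta$, keeps the segment on which the product equals $\zeta$, and reports $X=\zeta\operatorname{sign}(w\cdot a)$.

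After a move, the coincidence probability is $1/2$ whatever $b$ is, and on $\mathcal C$
$$
Xh(b)=\operatorname{sign}(w\cdot a)\operatorname{sign}(w\cdot b).
$$
The coin acts like a guess of the bit sent in the protocol of Toner and Bacon (2003). The gain is that Alice can choose $w$ from a whole great circle.

**Proof of Theorem 2.** Put $r=|a\cdot u|$, and define $\nu\in[0,\pi/2]$ by $|a\cdot n|=\sqrt{1-r^2}\cos\nu$. Then $r$ and $\nu$ are independent and uniform on $[0,1]$ and $[0,\pi/2]$. Alice moves if and only if $\nu>3\pi r/4$. Hence
$$
\Pr(\text{stay}\mid r)=\min(1,3r/2),\qquad\Pr(\text{move})=\tfrac13,\qquad\Pr(\mathcal C)=\tfrac23+\tfrac12\cdot\tfrac13=\tfrac56 .
$$

When she moves, she will give $a\cdot w$ the distribution function
$$
G(\tau)=\tfrac12\tau^2+\tfrac12\max(3\tau-2,0)^2,\qquad0\le\tau\le1 .
$$
On the circle $w\perp n$ she can reach exactly the values $|a\cdot w|\le\sigma$. Let $G_0$ be the distribution function of $\sigma$ given a move, which is continuous. I claim that $G_0\le G$.

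If $\sigma\le\tau$, then $\cos\nu\ge|a\cdot n|\ge\sqrt{1-\tau^2}$, so $\nu\le\arcsin\tau$. Therefore
$$
G_0(\tau)\le3\Pr(3\pi r/4<\nu\le\arcsin\tau)=\left(\tfrac2\pi\arcsin\tau\right)^2=:g(\tau).
$$
Both $g$ and $G$ are convex. We compare them on three intervals.

- On $[0,1/\sqrt2]$, convexity of $\arcsin$ gives $g(\tau)\le\tau^2/2\le G(\tau)$.
- On $[1/\sqrt2,\sqrt3/2]$, use the tangent $\frac43\tau-\frac{31}{45}$ to $G$ at $11/15$. At the endpoints it exceeds $0.253$ and $0.465$, while $g$ equals $1/4$ and $4/9$. So it lies between $g$ and $G$.
- On $[\sqrt3/2,1]$, use the tangent $4\tau-3$ to $G$ at $1$. Its endpoint values are $2\sqrt3-3>4/9$ and $1=g(1)$, so it too lies between $g$ and $G$.

This proves the claim.

Alice now sets $r'=G^{-1}(G_0(\sigma))\le\sigma$. She takes $w\perp n$ with $a\cdot w=r'$, choosing between the two solutions with a fair coin. Given a move, $G_0(\sigma)$ is uniform, so $r'$ has distribution function $G$.

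Define a measure on the sphere by
$$
\mu(\cdot)=\Pr(\text{stay},\,u\in\cdot)+\tfrac12\Pr(\text{move},\,w\in\cdot).
$$
It is invariant under rotations about $a$. Under $\mu$, the variable $|v\cdot a|$ has density
$$
\min(1,3r/2)+\tfrac16G'(r)=\tfrac53r .
$$
Thus $\mu$ integrates even functions in the same way as $\frac53|v\cdot a|\,dv$. By (5),
$$
\mathrm E[Xh(b)1_{\mathcal C}]=\int\operatorname{sign}(v\cdot a)\operatorname{sign}(v\cdot b)\,\mu(dv)=\tfrac56\,a\cdot b ,
$$
which is (1). $\square$

Both models are rotation invariant, so the joint law of outcome and time in one wing depends on neither setting. Both are tailored to the window: doubling it would pair every detection and restore the ordinary CHSH inequality. They therefore do not affect experiments that record an outcome in every predetermined time slot.

## References

A. Alai (2026), The exact price of local realism in CHSH experiments. arXiv:2608.18886.

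J.S. Bell (1964), On the Einstein Podolsky Rosen paradox, *Physics* **1**, 195.

N.J. Cerf, N. Gisin, S. Massar and S. Popescu (2005), Simulating maximal quantum entanglement without communication, *Phys. Rev. Lett.* **94**, 220403.

J. Degorre, S. Laplante and J. Roland (2005), Simulating quantum correlations as a distributed sampling problem, *Phys. Rev. A* **72**, 062314.

K. De Raedt, K. Keimpema, H. De Raedt, K. Michielsen and S. Miyashita (2006), A local realist model for correlations of the singlet state, *Eur. Phys. J. B* **53**, 139.

A. Garg and N.D. Mermin (1987), Detector inefficiencies in the Einstein-Podolsky-Rosen experiment, *Phys. Rev. D* **35**, 3831.

R.D. Gill (2015, revised 2021), Event-based and LHV simulation of an EPR-B experiment: epr-simple and epr-clocked. arXiv:1507.00106.

R.D. Gill (2020), Pearle's hidden-variable model revisited, *Entropy* **22**, 1.

N. Gisin and B. Gisin (1999), A local hidden variable model of quantum correlation exploiting the detection loophole, *Phys. Lett. A* **260**, 323.

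M.J.W. Hall (2010), Local deterministic model of singlet state correlations based on relaxing measurement independence, *Phys. Rev. Lett.* **105**, 250404.

J. Jogenfors and J.-Å. Larsson (2017), Tight bounds for the Pearle-Braunstein-Caves chained inequality without the fair-coincidence assumption. arXiv:1706.06596.

J.-Å. Larsson (1998), Bell's inequality and detector inefficiency, *Phys. Rev. A* **57**, 3304.

J.-Å. Larsson (1999), Modeling the singlet state with local variables, *Phys. Lett. A* **256**, 245.

J.-Å. Larsson (2014), Loopholes in Bell inequality tests of local realism, *J. Phys. A* **47**, 424003.

J.-Å. Larsson and R.D. Gill (2004), Bell's inequality and the coincidence-time loophole, *Europhys. Lett.* **67**, 707.

S. Pascazio (1986), Time and Bell-type inequalities, *Phys. Lett. A* **118**, 47.

P.M. Pearle (1970), Hidden-variable example based upon data rejection, *Phys. Rev. D* **2**, 1418.

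M. Seevinck and J.-Å. Larsson (2007), Comment on "A local realist model for correlations of the singlet state". arXiv:quant-ph/0703120.

B.F. Toner and D. Bacon (2003), Communication cost of simulating Bell correlations, *Phys. Rev. Lett.* **91**, 187904.

## Appendix: epr-wedge, the averages

This appendix proves Lemma 2. Write $y=\sin\psi$, so that $t=\sigma y$ and $R=y-\frac{15}{16}y^5+\rho(t)$.

**Coordinates.** Write $n=\cos\beta\,b+\sin\beta\,e$, with $e$ a unit vector orthogonal to $b$. The angle $\beta$ has density $\frac12\sin\beta$ on $[0,\pi]$. In the frame $(b,e,b\times e)$,
$$
a=(\cos\theta,\ s\cos\chi,\ s\sin\chi),
$$
where $\chi$ is uniform on the circle and independent of $\beta$.

The plane $n^\perp$ has the orthonormal basis $\sin\beta\,b-\cos\beta\,e$ and $b\times e$. The first of these vectors points along the projection of $b$. The second coordinate of $a$ in this basis gives $t=s|\sin\chi|$, which has the stated law. Define $\xi$ by $(\cos\theta,s\cos\chi)=q(\cos\xi,\sin\xi)$, and put $\alpha=\beta-\xi$. The first coordinate gives
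$$
\sigma\cos\psi=q\sin\alpha,\qquad\text{so}\qquad\sigma^2=t^2+q^2\sin^2\alpha,\quad\varepsilon=\operatorname{sign}\sin\alpha .
$$

**The third identity.** From the law of $t$ we have $\mathrm E(1+t)^{-1}=2C(s)/(\pi s)$. Multiplying by $\cos\theta$ gives $1-2\theta/\pi$.

**The second identity.** Fix $\chi$, and let $f$ be a bounded function of $\sigma$. The function $\varepsilon f\sin\beta$ has period $\pi$ in $\beta$, and $\sigma$ is unchanged by $\alpha\mapsto\pi-\alpha$. Substituting $z=q\cos\alpha$ in the last step,
$$
\mathrm E[\varepsilon f\mid\chi]=\frac12\int_0^\pi f\sin(\alpha+\xi)\,d\alpha
=\cos\xi\int_0^{\pi/2}f\sin\alpha\,d\alpha
=\frac{\cos\theta}{q^2}\int_0^qf\big(\sqrt{1-z^2}\big)\,dz .
$$
For $f=1$, $f=t/\sigma$ and $f=(t/\sigma)^5$, the last integral equals respectively
$$
q,\qquad t\arccos t=qC(t),\qquad t^4q+\tfrac13t^2q^3=\tfrac{16}{15}qQ(t).
$$
Hence $\mathrm E[\varepsilon R\mid\chi]=\cos\theta\,(C-Q+\rho)/q$.

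**The first identity.** We must show that $\frac{15}{16}\mathrm Ey^5=\mathrm EU(t)$ and $\mathrm Ey=\mathrm EB(t)$.

For a smooth function $k(\alpha)$ of period $\pi$, two integrations by parts give $\mathrm E[k+k''\mid\chi]=k(-\xi)$. At $\alpha=-\xi$ we have $\sigma=s$. Differentiation in $\alpha$ gives
$$
\sigma+\sigma''=\frac{t^2}{\sigma^3},\qquad
\frac1\sigma+\Big(\frac1\sigma\Big)''=\frac{2(1+t^2)}{\sigma^3}-\frac{3t^2}{\sigma^5}.
$$
It follows that $\mathrm E[\sigma^{-3}\mid\chi]=s/t^2$, and then that $3\,\mathrm E[y^5\mid\chi]=2st(1+t^2)-t^3/s$. The first four moments of $t$ are $2s/\pi$, $s^2/2$, $4s^3/(3\pi)$ and $3s^4/8$. So
$$
\tfrac{15}{16}\mathrm Ey^5=\tfrac{5}{6\pi}(s^2+s^4)=\mathrm EU(t).
$$

To find $\mathrm Ey$, take two independent uniform great circles. Exactly one of them separates $a$ from $b$ with probability $2(\theta/\pi)(1-\theta/\pi)$. The circles meet in a uniform axis $\pm n$, at an independent acute angle $\omega$ of density $\sin\omega$. Given $n$ and $\omega$, the same event has probability $\frac2\pi\min(\omega,\psi,\pi-\psi)$. Its average over $\omega$ is $\frac2\pi\sin\psi$. Therefore $\mathrm Ey=\theta-\theta^2/\pi$.

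Let $W_k=\int_0^{\pi/2}\sin^k\chi\,d\chi$, so that $W_kW_{k+1}=\pi/(2k+2)$. Then
$$
C(t)=\sum_{k\ge0}(-1)^kW_kt^{k+1},\qquad B(t)=\frac2\pi\sum_{k\ge0}(-1)^kW_k^2t^{k+1}.
$$
Since $\mathrm Et^{k+1}=\frac2\pi W_{k+1}s^{k+1}$, for $s<1$ we get
$$
\mathrm EB(t)=\frac2\pi\sum_{k\ge0}(-1)^k\frac{W_ks^{k+1}}{k+1}=\frac2\pi\int_0^s\frac{\arccos r}{\sqrt{1-r^2}}\,dr=\theta-\frac{\theta^2}\pi .
$$
The case $s=1$ follows by continuity. $\square$

## Appendix: epr-wedge, the inequalities

This appendix proves Lemma 1. Here $t\in[0,1]$ is an ordinary variable, and decimals in inequalities are rounded in the safe direction.

**Preparation.** Let $\kappa=\sin\chi$ and $\lambda=\sin\chi\sin\chi'$, with $\chi,\chi'$ independent and uniform on $[0,\pi/2]$. Then
$$
C=\frac\pi2\mathrm E\frac t{1+\kappa t},\qquad B=\frac\pi2\mathrm E\frac t{1+\lambda t}.
$$
The moments needed are these.

| $k$ | 0 | 1 | 2 | 3 | 4 |
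|---|---|---|---|---|---|
| $\frac\pi2\mathrm E\kappa^k$ | $\pi/2$ | $1$ | $\pi/4$ | $2/3$ | $3\pi/16$ |
| $\frac\pi2\mathrm E\lambda^k$ | $\pi/2$ | $2/\pi$ | $\pi/8$ | $8/(9\pi)$ | $9\pi/128$ |

For $\delta=\kappa$ or $\lambda$, put $J_\delta=\frac\pi2\mathrm E\frac{1-\delta}{1+\delta t}$. Then
$$
(1+t)C=\tfrac\pi2t+t^2J_\kappa,\qquad(1+t)B=\tfrac\pi2t+t^2J_\lambda .
$$
On $[0,1]$ we have $1-x+x^2-x^3\le(1+x)^{-1}\le1-x+x^2-x^3/2$. With the table, this gives
$$
\begin{aligned}
J_\lambda&\le0.9342-0.2439t+0.1098t^2\le0.9342-0.134t,\\
J_\lambda-J_\kappa&\le0.3634-0.0293t-0.0089t^2+0.0466t^3 .
\end{aligned}\tag{6}
$$

Put $V=U-Q=v_1t^2+v_2t^4$, where $v_1=0.21801\ldots$ and $v_2=0.08235\ldots$. Put also
$$
Z=\frac{\pi t}{1+t}+C-B+V,\qquad m=\frac q{1+q}.
$$
From (2),
$$
\rho=Q-C+mZ,\qquad H=\frac{\pi t}{1+t}-\frac Z{1+q}.\tag{7}
$$
We have $(1+t)Z=\pi t+t^2L$, where by (6)
$$
L=(1+t)(v_1+v_2t^2)-(J_\lambda-J_\kappa)\ge-0.1454+0.2473t+0.0912t^2+0.0357t^3 .\tag{8}
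$$
In particular $tL\ge-0.0214$, so $Z\ge1.56\,t$.

**Nonnegativity of $R$.** Clearly $R(\sigma,0)=0$. We first show that $\rho\ge-1/16$.

Let $\Gamma=\frac{\pi t}{1+t}-B+U+\frac1{16}$. It is positive because $B\le\pi t/2$. Using (2), $q\ge1-t^2$, and $\frac{15}{16}-Q=(1-t^2)(\frac{15}{16}+\frac58t^2)$, we get
$$
(1+q)\left(\rho+\tfrac1{16}\right)\ge(1-C)+(1-t^2)\left(\Gamma-\tfrac{15}{16}-\tfrac58t^2\right).\tag{9}
$$
Weighting the law of $\kappa$ by $\frac\pi2(1+\kappa)^{-1}$ gives a probability law, since $C(1)=1$. Its mean is $\frac\pi2-1$. For $t<1$, Jensen's inequality gives
$$
\frac{1-C}{1-t}=\frac\pi2\mathrm E\frac1{(1+\kappa)(1+\kappa t)}\ge\frac1{1+(\frac\pi2-1)t}\ge1-\left(\tfrac\pi2-1\right)t+0.207t^2 .
$$
By this and (6), the right side of (9) divided by $1-t$ is at least
$$
\begin{aligned}
&1+t-0.7272t^2+0.134t^3+(1+t)\left(-\tfrac78-0.0945t^2+0.707t^4\right)\\
&\qquad\ge(1+t)\left(\tfrac18+0.707t^4\right)-0.822t^2 .
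\end{aligned}
$$
For $t\le0.4$ this is positive, because $0.822t^2/(1+t)<0.1$. For $t\ge0.4$ it is positive, because $\frac18+0.707t^4\ge0.594t^2$ and $1.4\times0.594>0.822$. Thus $\rho\ge-1/16=-P(1)$, including at $t=1$ by continuity.

We also have $\rho(t)\ge-P(t)$. For $t\ge0.1$, this holds because $P$ is concave and so $P(t)\ge1/16$. For $t\le0.1$, (7) gives
$$
\rho\ge-\tfrac\pi2t+0.49\times1.56\,t\ge-0.81t\ge-P(t).
$$
Finally, let $t=\sigma y\le y\le1$. Concavity gives $P(y)\ge\min(P(t),P(1))\ge-\rho(t)$, so $R\ge0$.

**Monotonicity of $\psi-R$.** Let
$$
M(t)=\frac1q-P'(t)=\frac1q-1+\frac{75}{16}t^4 ,
$$
which is nonnegative and increasing. It suffices to prove $\rho'\le M$ on $[0,1)$. Indeed, with $y=\sin\psi$ we then have $\sigma\rho'(\sigma y)\le M(y)$, and so
$$
\partial_\psi R=\cos\psi\,\big[P'(y)+\sigma\rho'(\sigma y)\big]\le1 .
$$

From $C'\ge\frac\pi2(1+t)^{-2}$ and $B'\le\frac\pi2$ we get
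$$
Z'\ge\frac{3\pi}{2(1+t)^2}-\frac\pi2+V'\ge0 .
$$
The last step uses $(1+t)^2<3$ for $t\le0.7$, and $V'>0.41>\pi/8$ for $t\ge0.7$. Also $m\le\frac12$ and $-m'=t/(q(1+q)^2)\ge t/4$. Differentiating (7) and using $Z\ge1.56t$ gives
$$
M-\rho'\ge M-Q'-\tfrac12V'+0.39t^2+\tfrac12\left[C'+B'-\frac\pi{(1+t)^2}\right].
$$
The tangent at $x=1/4$ gives $(1+x)^{-3}\ge0.8192-1.2288x$. The last term above therefore satisfies
$$
\begin{aligned}
\tfrac12\left[C'+B'-\frac\pi{(1+t)^2}\right]&=\frac{\pi t}2\sum_{\delta=\kappa,\lambda}\mathrm E\int_\delta^1\frac{dr}{(1+rt)^3}\\
&\ge0.8192\left(\pi-1-\frac2\pi\right)t-1.2288\,\frac{5\pi}{16}\,t^2\\
&\ge1.2328t-1.2064t^2 .
\end{aligned}
$$
Since $1/q-1\ge t^2/2$, we conclude that
$$
M-\rho'\ge t\left[0.389-0.317t-t^2(2.665-4.6875t)\right].
$$
The term $t^2(2.665-4.6875t)$ is always below $0.128$, and it is negative for $t\ge0.57$. The bracket is therefore at least $0.389-0.181-0.128>0$ for $t\le0.57$, and at least $0.389-0.317>0$ for $t\ge0.57$.

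**The bound (3).** Put $d=0.5-0.13t+0.37t^2$, which is at least $0.48$. For $t>0$, (7) shows that (3) is equivalent to
$$
d\,(1+q)\le1+tL/\pi .
$$
Since $q\le1-t^2/2-t^4/8-t^6/16$,
$$
\begin{aligned}
d\,(1+q)&\le d\left(2-\tfrac12t^2-\tfrac18t^4\right)-0.03t^6\\
&=1-0.26t+0.49t^2+0.065t^3-0.2475t^4+0.01625t^5-0.07625t^6 .
\end{aligned}
$$
By (8), $L/\pi\ge-0.0463+0.0787t+0.029t^2+0.0113t^3$. Using $t^5\le t^4$, we find that $1+tL/\pi-d(1+q)\ge t\,p(t)$, where
$$
p(t)=0.2137-0.4113t-0.036t^2+0.2425t^3+0.076t^5 .
$$
On $[0,1]$, $p$ lies above its tangent at $t_0=0.71$. This is because $t^5$ is convex, and the cubic part exceeds its own tangent by $(t-t_0)^2[0.2425(t+2t_0)-0.036]\ge0$. Since $p(t_0)>0.004$ and $0<p'(t_0)<0.001$, the tangent is positive on $[0,1]$. $\square$

## Appendix: the upper bound

Both models above detect every particle, so the inequality of Larsson and Gill applies to them as published. The following adaptation of their argument shows that allowing non-detections does not raise the limit.

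Take two settings on each side. Let $\mathcal C_{ij}$ be the coincidence events, with probabilities $c_{ij}>0$. Let $D_i$ and $D'_j$ be Alice's and Bob's detection events. Label the settings so that $c_{11}$ is the largest of the $c_{ij}$.

By the definition of $\gamma$, each of the events
$$
D_1\setminus\mathcal C_{12},\qquad D'_1\setminus\mathcal C_{21},\qquad D_2\setminus\mathcal C_{22}
$$
has probability at most $(1/\gamma-1)c_{11}$. Suppose $\mathcal C_{11}$ occurs and none of these three does. Then $\mathcal C_{12}$ and $\mathcal C_{21}$ occur, hence so does $D_2$, and hence so does $\mathcal C_{22}$. Thus all four coincidences occur with probability at least $(4-3/\gamma)c_{11}$.

On that event, at least one product $X_iY_j$ has the sign opposite to its coefficient in the CHSH sum. Let $e_{ij}$ be the probability that $\mathcal C_{ij}$ occurs with this opposite sign. Then $\sum e_{ij}\ge(4-3/\gamma)c_{11}$, and
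$$
S=4-2\sum_{i,j}\frac{e_{ij}}{c_{ij}}\le4-2\left(4-\frac3\gamma\right)=\frac6\gamma-4 .
$$
The singlet attains $S=2\sqrt2$, so any model that reproduces it has $\gamma\le3-3/\sqrt2$. Hence `epr-wedge` is within $0.016$ of the best possible efficiency. $\square$
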